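# Bounded Regret in the Control of Fork-Join Processing Networks with Parallel Shared Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scheduling in a fork-join network with any number of job types and parallel shared servers. Özkan showed that, in heavy traffic with queues of order $r$, a policy that tracks a linear program is optimal up to $o(r)$, assuming exponential moments. We reduce this gap to $O(1)$, assuming only finite variances. Our policy is non-preemptive and does not use the arrival rates. Its expected holding cost is within $C/\ell$ of that of every non-anticipating, non-preemptive policy, at all times and for all loads up to and including one. Here $\ell$ is the smallest arrival rate, capped at one. If the linear program has no ties, which is the generic case, the same bound holds against the best schedule in hindsight, and the order $1/\ell$ is optimal. For networks with ties and non-degenerate service times, the best heavy-traffic regret against hindsight has exact order $\sqrt r$. We identify its constant and show that our policy attains it.

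**Key words:** fork-join processing network; scheduling control; optimality gap; regret; heavy traffic

## 1. Introduction

In a fork-join network, a job splits into tasks that are served at different servers, and it leaves when its last task is done. An emergency patient who waits for both a blood test and a scan is a standard example. When several job types share a server, the best task to serve depends on the whole network, because finishing a task early is useless if another task of the same job is delayed elsewhere.

Özkan [13] studies this problem with arbitrarily many job types and parallel shared servers. In his regime, the shared servers have loads $1+O(1/r)$, and queues are of order $r$ at times of order $r^2$. His main results (Theorems 2 and 3 of [13]) show that a policy tracking the solution of a linear program (LP) is optimal up to $o(r)$, even among policies that know the future. The proof requires exponential moments and gives no rate.

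We determine the size of the gap. Let $\ell$ be the smallest arrival rate, capped at one. The *regret* at time $t$ is the holding cost rate at $t$ minus the smallest rate that any schedule could achieve at $t$ on the same sample path. Assuming finite variances, we prove the following for a single policy.

1. For all holding costs, all times and all loads at most one, its expected cost rate is within $C/\ell$ of that of every non-anticipating, non-preemptive policy. The constant $C$ depends on neither time nor arrival rates.
2. If the LP always has a unique solution, its expected regret is at most $C/\ell$. This holds for all cost vectors outside finitely many hyperplanes.
3. Otherwise its expected regret in heavy traffic is $O(\sqrt r)$. With positive costs, critical servers and non-degenerate service times, it is asymptotic to $\kappa\sqrt r$ for an explicit $\kappa>0$. No non-anticipating, non-preemptive policy has a smaller constant.

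Examples show that the regret bound in item 2 is sharp in its dependence on $\ell$, its range of loads and its moment assumption.

The policy uses the LP of [13], but has no review periods. A free server starts a task from any buffer that exceeds its LP target, and from any nonempty buffer if there is no such buffer.

The main difficulty is the lower bound. The LP is driven by workloads computed from job counts. These depend on the policy and differ from the true workloads by order $\sqrt r$, so accurate tracking alone does not give a bounded gap. Against hindsight, we remove this error by a local comparison based on uniqueness of the LP solution. Against non-anticipating policies, we show that the error cancels in expectation except near the breakpoints of the LP value, and that the true workload is rarely near them.

Section 2 gives the model and Section 3 the workload estimates. Section 4 gives the lower bound, Section 5 the policy and the main results, and Section 6 two extensions. Proofs of the numbered results are in the appendices.

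### 1.1. Literature Review

Nguyen [12] derives Brownian approximations for multi-type fork-join networks under first-in-first-out service. Atar et al. [2] control a fork-join network with feedback. Özkan and Ward [14] prove asymptotic optimality with one shared server. The model, the LP and the idea of tracking a Lipschitz selection of its solutions are due to Özkan [13]. Xie et al. [17] prove heavy-traffic optimality for a generalized switch with known job sizes under complete resource pooling. These results concern the leading order of the cost.

Finer gaps are known in other models. Meyn [11] obtains a gap of order $|\log(1-\rho)|$ for networks with pointwise optimal workload relaxations. Ata and Gurvich [1] obtain a logarithmic gap for many-server queues. Huang and Gurvich [6] develop bounds for a single server that are uniform over regimes. For matching models, bounded average-cost regret with one bottleneck is proved in [3, 18]. Our all-time hindsight criterion follows Kerimov et al. [7], who obtain regret inversely proportional to a general position gap, a measure of capacity slack. Our bounds need no slack at any server.

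Load-independent estimates of state space collapse appear in Eryilmaz and Srikant [4], and sample-path fluctuation bounds for Max-Weight in Sharifnassab et al. [16]. Proposition 2 is in the spirit of those results.

### 1.2. Notation

Vector inequalities are componentwise, $|\cdot|$ is the maximum norm, and $x^+=\max(x,0)$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the network structure, the holding costs, and the distributions of the service times and normalized interarrival times. They do not depend on arrival rates, time or policy.

## 2. Model Description

There are $J$ job types and $I$ servers. A type $j$ job forks on arrival into one task for each server in a nonempty set $\mathcal I_j$. It leaves when all its tasks are complete. The set $\mathcal J_i$ of types that use server $i$ is nonempty, and buffer $ij$ holds the type $j$ tasks at server $i$. The dedicated servers of [13] are those with $|\mathcal J_i|=1$. The network starts empty.

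### 2.1. Stochastic Primitives

Type $j$ has interarrival times $\bar u_{jn}/\lambda_j$, where $\lambda_j>0$ and $\bar u_{jn}$ has mean one and variance $\beta_j^2$. Its arrival process is $A_j$. The $n$th task of buffer $ij$ has size $v_{ijn}$, with mean $m_{ij}$ and variance $\sigma_{ij}^2$.

**Assumption 1 (Moments).** The sequences $(\bar u_{jn})_n$ and $(v_{ijn})_n$ are mutually independent. Each is i.i.d., strictly positive and of finite variance.

Put $m_{ij}=\sigma_{ij}=0$ for $j\notin\mathcal J_i$, and let $M=(m_{ij})$. The vector of loads is $\rho=M\lambda$. Let $F_{ij}(n)=\sum_{k=1}^nv_{ijk}$.

### 2.2. Network Dynamics and Scheduling Control

A policy specifies the time $T_{ij}(t)$ spent on buffer $ij$ during $[0,t]$. It is *admissible* if these random processes are nondecreasing and start at zero, $\sum_jT_{ij}$ is 1-Lipschitz, and $T_{ij}(t)\le F_{ij}(A_j(t))$. The set $\Pi$ of admissible policies allows idling, preemption and knowledge of the future. It contains the admissible policies of [13].

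As in [13], each buffer is served in order of arrival. The completions, queue lengths and numbers of jobs present are
$$
D_{ij}(t)=\max\{n:F_{ij}(n)\le T_{ij}(t)\},\qquad Q_{ij}=A_j-D_{ij},\qquad N_j=\max_{i\in\mathcal I_j}Q_{ij}. \tag{1}
$$
Task $n$ of buffer $ij$ *starts* at time $\inf\{s:T_{ij}(s)>F_{ij}(n-1)\}$. Let $B_{ij}(t)\in\{D_{ij}(t),D_{ij}(t)+1\}$ count the tasks started by time $t$. The residual work of the started task is $R_{ij}=F_{ij}(B_{ij})-T_{ij}$.

**Definition 1.** A policy is *non-anticipating* if, for every buffer $ij$ and every $n$, changing $v_{ijn},v_{ij,n+1},\dots$ affects neither the start time of task $n$ nor the evolution of the network up to that time. It is *non-preemptive* if every started task is served at rate one until completion. We write $\Pi_0$ for the admissible policies with both properties.

This definition includes the usual non-anticipating policies, and it also permits knowledge of all future arrivals. Let $\mathcal F^{ij}_n$ be generated by any independent randomization and all primitives except $v_{ijk}$, $k>n$. Under a non-anticipating policy, $B_{ij}(t)$ is a stopping time of this filtration, and $Q(t)$ is $\mathcal F^{ij}_{B_{ij}(t)}$-measurable. Moreover,
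$$
(v_{ij,B_{ij}(t)+k})_{k\ge1}\ \text{ has the law of }(v_{ijk})_{k\geq1}\text{ and is independent of }\mathcal F^{ij}_{B_{ij}(t)}. \tag{2}
$$

### 2.3. Objective

Let $h\in\mathbb R_+^J$ be the holding costs and $H^\pi(t)=h\cdot N^\pi(t)$ the cost rate. The *hindsight optimum* $Z(t)$ is the minimum of $h\cdot N(t)$ over all admissible schedules on the given sample path. The minimizing schedule may depend on $t$.

We compare $\mathbf EH^\pi(t)$ with $\inf_{\pi'\in\Pi_0}\mathbf EH^{\pi'}(t)$ and with $\mathbf EZ(t)$, for all $t$ at once. Bounds for discounted and average costs follow by integration.

## 3. Uniform Framework

### 3.1. A Family of Fork-Join Networks

We let the arrival rates vary, and put
$$
\ell=\min\{1,\lambda_1,\dots,\lambda_J\},\qquad \eta=\max_i(\rho_i-1)^+ .
$$

**Assumption 2 (Loads).** We have $\eta\le c_*\ell$, where $c_*\in(0,1]$ is a constant fixed in Appendix B.2.

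This covers every $\lambda>0$ with $\rho\le1$. It also covers, for large $r$, every sequence with
$$
\lambda^r\to\lambda>0,\qquad \limsup_r\ r(\rho_i^r-1)<\infty\quad\text{for all }i, \tag{3}
$$
which includes the regime of [13]. Assumptions 1 and 2 hold throughout, except in Theorem 4.

### 3.2. Workload and Fluctuation Processes

The *nominal workload* is $W_i=\sum_jm_{ij}Q_{ij}$. Fix $t$, and let $S_i(u)$ be the work that arrives at server $i$ during $[t-u,t]$, minus $u$. The *true workload* is
$$
V_i(t)=\max_{0\le u\le t}S_i(u). \tag{4}
$$
The unfinished work at server $i$ is at least $V_i(t)$, with equality under every non-idling policy.

Let $G_{ij}(n)$ be the total size of the last $n$ tasks to arrive in buffer $ij$ by time $t$, minus $nm_{ij}$. Extend it beyond $n=A_j(t)$ using independent sizes. Then $G_{ij}$ is a centered random walk, independent of the arrivals. Every schedule satisfies
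$$
V_i(t)\le (MN(t))_i+\sum_{j\in\mathcal J_i}G_{ij}(N_j(t)). \tag{5}
$$

For $\varepsilon\in(0,1]$, define
$$
\xi_\varepsilon(t)=1+\max_X\ \sup_{0\le s\le t}\big\{|X(t)-X(s)|-\varepsilon(t-s)\big\},
$$
where $X$ ranges over the processes
$$
A_j(s)-\lambda_js,\qquad F_{ij}(A_j(s))-\lambda_jm_{ij}s,\qquad m_{ij}D_{ij}(s)-T_{ij}(s). \tag{6}
$$
Finally, let $\bar S_i(u)=S_i(u)-(\rho_i-1)u$ and $K_i(u)=\sup_{s\le u}|\bar S_i(s)|$.

**Lemma 1.** Under any policy in $\Pi_0$, for $\varepsilon\in(0,1]$ and $0\le u\le t$,
$$
\mathbf E\xi_\varepsilon(t)\le C/\varepsilon,\qquad \mathbf ER_{ij}(t)\le C,\qquad \mathbf EK_i(u)^2\le C(1+u).
$$
Also, $\mathbf EV_i(t)^2\le C(1+t+\eta^2t^2)$, and $\mathbf EV_i(t)\le C/(1-\rho_i)$ if $\rho_i<1$.

The next result says that a large true workload is unlikely to be near a given level, even if the level is chosen with knowledge of the rest of the network.

**Proposition 1.** Suppose that $\sigma_{ik}>0$ for some $k$. Let $\mathcal G$ be generated by all arrivals and the service times at servers other than $i$. Let $g:\mathbb R\to[0,1]$ be a $\mathcal G$-measurable random nondecreasing function. Then, for $x\ge1$,
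$$
\mathbf E\big[V_i(t)\,\{g(V_i(t)+x)-g(V_i(t)-x)\}\big]\le Cx\,\frac{1+\eta\sqrt t}{\ell}.
$$

## 4. Lower Bound

### 4.1. The Linear Program

After the buffer variables are eliminated, the LP of [13] and its dual become
$$
z(w)=\min\{h\cdot x:Mx\ge w,\ x\ge0\}=\max\{p\cdot w:M^{\top}p\le h,\ p\ge0\},\qquad w\in\mathbb R_+^I. \tag{7}
$$
Let $Y(w)$ be the set of primal optimal solutions and $y(w)$ its lexicographically smallest element. The dual feasible set is a polytope. Let $p(w)$ be the first optimal vertex in a fixed ordering.

We say that there are *no ties* if $Y(w)$ is a single point for every $w\ge0$. For one server and $h>0$, this means that exactly one type minimizes $h_j/m_{1j}$.

**Lemma 2.**

1. The function $z$ is nondecreasing and Lipschitz, and $p_i(w)$ is nondecreasing in $w_i$.
2. The function $y$ is Lipschitz.
3. For $x\ge0$, $\ \operatorname{dist}(x,Y(w))\le C\big(|(w-Mx)^+|+(h\cdot x-z(w))^+\big)$.
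4. The cost vectors with ties lie in finitely many hyperplanes. If there are ties, then $Y(w)$ has more than one point for all $w$ in some nonempty open set.

### 4.2. Lower Bound for Non-Anticipating Policies

Since $MN\ge W$, every policy satisfies $H^\pi(t)\ge z(W^\pi(t))$. We replace $W^\pi$ by the policy-independent workload $V$ with only a bounded loss.

**Theorem 1.** For every non-anticipating policy $\pi$ and every $t\ge0$,
$$
\mathbf EH^\pi(t)\ge \mathbf Ez(V(t))-C\,\frac{1+\eta\sqrt t}{\ell}-C\sum_{i,j}\mathbf ER^\pi_{ij}(t).
$$

By Lemma 1, the last term is bounded on $\Pi_0$. It is also bounded for preemptive policies when, for example, service times are bounded.

## 5. Proposed Policy

### 5.1. Intuition Behind the Proposed Policy

Call buffer $ij$ *late* if $Q_{ij}>y_j(W)$. Because $My(W)\ge W$, the buffers of a server cannot all be late. A server that works only on a proper subset of its buffers has spare capacity of order at least $\ell$ for that subset.

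Meanwhile, the target has almost no drift. A nearly critical server has almost no workload drift, and any other server has a small workload. Lateness should therefore behave like a stable queue with drift of order $-\ell$.

### 5.2. Formal Definition of the Proposed Policy

**Definition 2.** Whenever server $i$ is free and has waiting tasks, it starts the oldest task of a late buffer. If it has no late buffer, it starts the oldest task of a nonempty buffer. The smallest index is chosen among the eligible buffers. Tasks run to completion. Arrivals and completions at a given instant are registered before the decisions at that instant.

We mark this policy with $*$. It is non-idling, belongs to $\Pi_0$, and uses only $M$, $h$ and the queue lengths.

**Proposition 2.** There is a constant $c_0\in(0,1]$ with the following property. Let $\varepsilon>0$ satisfy $\eta\le\varepsilon\le c_0\ell$, fix $t$, and put $\omega(s)=\xi_\varepsilon(t)+\varepsilon(t-s)$. Under the proposed policy, on every sample path and for all $s\le t$,
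$$
|W(t)-W(s)|\le C\omega(s),\qquad Q_{ij}(s)\le y_j(W(s))+C\omega(s).
$$
The constant $C$ does not depend on $\varepsilon$.

### 5.3. Optimality Gap of the Proposed Policy

The following is our main result.

**Theorem 2.** For all $t\ge0$ and all arrival rates satisfying Assumption 2, the following hold.

1. For every $h\ge0$,
$$
\mathbf EH^*(t)\le\inf_{\pi\in\Pi_0}\mathbf EH^\pi(t)+C\,\frac{1+\eta\sqrt t}{\ell}.
$$
2. If there are no ties, then $\mathbf E[H^*(t)-Z(t)]\le C/\ell$.
3. For every $h\ge0$, $\ \mathbf E[H^*(t)-Z(t)]\le C/\ell+C\sqrt{\mathbf E|V(t)|}$.

Suppose that $\rho\le1$. The policy is then within $C/\ell$ of optimal for average cost, and within $C/(\alpha\ell)$ for every discount rate $\alpha>0$. These comparisons hold over $\Pi_0$ always, and over $\Pi$ when there are no ties.

Under (3), we have $\eta=O(1/r)$, and Lemma 1 gives $\mathbf E|V(r^2t)|=O(r(1+t))$. Integrating Theorem 2 therefore gives the following strengthening of the main results of [13].

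**Corollary 1.** Assume (3), fix $\alpha>0$, and let $\hat J^r(\pi)=\mathbf E\int_0^\infty e^{-\alpha t}r^{-1}H^\pi(r^2t)\,dt$. Then $r^{-1}(H^*-Z)(r^2t)\to0$ in $L^1$ for every $t$, and
$$
\hat J^r(*)-\inf_{\Pi_0}\hat J^r=O(r^{-1}),\qquad
\hat J^r(*)-\inf_{\Pi}\hat J^r=\begin{cases}O(r^{-1})&\text{if there are no ties,}\\ O(r^{-1/2})&\text{in general.}\end{cases}
$$

### 5.4. Sharpness

When there are ties, a scheduler who knows the service times can choose the LP solution that leaves the largest tasks unfinished. The next theorem computes the resulting gain.

**Theorem 3.** Suppose that $h>0$ and that $\sigma_{ij}>0$ for every buffer. Let $\lambda^r\to\lambda>0$ and $r(\rho^r_i-1)\to\theta_i\in\mathbb R$ for every $i$. Fix $t>0$. Let $\tilde X$ be a Brownian motion from zero with drift $\theta$ and covariance
$$
\Sigma_{ik}=\sum_j\lambda_j\big(\beta_j^2m_{ij}m_{kj}+\sigma_{ij}^2\mathbf 1_{\{i=k\}}\big),
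$$
and let $\tilde V_i=\max_{u\le t}\tilde X_i(u)$. Let $\tilde G_{ij}$ be centered Brownian motions with variances $\sigma_{ij}^2$, independent of each other and of $\tilde X$. Define
$$
\kappa=\mathbf E\Big[\max_{x\in Y(\tilde V)}\ \sum_ip_i(\tilde V)\sum_{j\in\mathcal J_i}\tilde G_{ij}(x_j)\Big].
$$
Then
$$
\lim_{r\to\infty}\frac{\mathbf E[(H^*-Z)(r^2t)]}{\sqrt r}=\lim_{r\to\infty}\ \inf_{\pi\in\Pi_0}\frac{\mathbf E[(H^\pi-Z)(r^2t)]}{\sqrt r}=\kappa,
$$
and $\kappa>0$ if and only if there are ties.

The other features of Theorem 2(2) are also necessary.

**Theorem 4.**

1. There is a network with no ties that satisfies Assumption 1 and has both of the following properties.
   - Along a sequence of arrival rates with $\rho\le1$ and $\ell\to0$, every $\pi\in\Pi$ has $\sup_t\mathbf E[H^\pi(t)-Z(t)]\ge c/\ell$.
   - For each $\ell\in(0,1]$, there are arrival rates with $\eta=\ell$ for which this supremum is infinite for every $\pi\in\Pi$.
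2. There is a single-server network with no ties, load $1/2$ and one service distribution of infinite variance, in which the supremum is infinite for every non-idling, non-preemptive policy.

## 6. Extensions

### 6.1. Known Service Times and Arbitrary Service Orders

Suppose that the vector of task sizes of a job is revealed on arrival and takes finitely many values. The vectors are i.i.d. within each type, but their coordinates may be dependent. Treat each possible vector as a separate type.

The refined types have deterministic sizes and renewal arrivals with finite variance. Their arrival processes are dependent, but neither the bound on $\mathbf E\xi_\varepsilon$ nor Proposition 2 uses independence between types. Now $W^*\le V+C$, so $H^*\le z(V)+C\xi_{c_*\ell}$. Every schedule has $MN\ge V$, whatever its service order, and hence costs at least $z(V)$.

The expected regret is therefore at most $C/\ell$ against all preemptive offline schedules, with no restriction on service order or on ties.

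### 6.2. Non-Instantaneous Fork and Join Operations

Give each type a private fork server and a private join server, both non-idling, with service times satisfying Assumption 1. Include the fork loads in $\eta$, and suppose that the join loads are at most $1-\gamma$ for some $\gamma>0$. Then Theorem 2(2) still holds, with $C$ and $c_*$ depending also on $\gamma$.

To see this, include the new service processes in (6). Step 1 of Appendix D, applied to the fork server, shows that its output $A_j'$ satisfies
$$
|A_j'(t)-A_j'(s)-\lambda_j(t-s)|\le C\omega(s).
$$
This is the only estimate on arrivals used in Proposition 2 and Theorem 2(2). Idling a fork server only delays jobs. Hence the hindsight cost is at least the cost of the fork queues plus the value of $Z$ for the input $A'$.

It remains to bound the join queues. Absence of ties implies $h>0$. Proposition 2 and $h\cdot N\ge z(W)$ then give $|N(s)-y(W(t))|\le C\omega(s)$. The input $A_j'-N_j$ of the join server thus satisfies the displayed bound too. For small $c_*$, its queue at time $t$ is at most $\sup_s\{C\omega(s)-c\gamma(t-s)\}\le C\xi_{c_*\ell}(t)$.

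We do not treat critically loaded join servers.

## Appendix A. Lemma Proofs

The appendices use four classical inequalities.

- **Kingman [8].** If $U_n$ is a centered random walk with step variance $\sigma^2$, then $\mathbf E\sup_{n\ge0}(U_n-\varepsilon n)\le\sigma^2/(2\varepsilon)$ for $\varepsilon>0$.
- **Lorden [9].** In a renewal process with mean-one interarrival time $\bar u$, the expected time from any fixed instant to the next renewal is at most $\mathbf E\bar u^2$.
- **Kolmogorov–Rogozin [15].** If $U_n$ is a random walk with a non-degenerate step distribution, then $\sup_a\mathbf P(|U_n-a|\le x)\le Cx/\sqrt{1+n}$ for $x\ge1$. Here $C$ depends only on that distribution.
- **Hoffman [5].** The distance from $x$ to a nonempty polyhedron $\{x':Ex'\le b\}$ is at most $C|(Ex-b)^+|$, where $C$ depends only on $E$. In particular, a finite LP value is Lipschitz in the right-hand side (see also [10]).

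### A.1. Proof of Lemma 1

*Service processes.* Fix a buffer and omit its indices. Put $n=\lfloor t\rfloor+1$, $t_k=t-n+k$ and $b_k=B(t_k)$ for $0\le k\le n$, with $B=0$ at negative times. Let $\nu_k$ be the first $l$ such that $v_{b_{k-1}+1}+\dots+v_{b_{k-1}+l}\ge1$, and let
$$
\Gamma_k=\sum_{l=1}^{\nu_k}(v_{b_{k-1}+l}+m).
$$
At most $\nu_k$ tasks start during $(t_{k-1},t_k]$. By (2), $\Gamma_k$ is independent of $\mathcal F_{b_{k-1}}$ and has a fixed law, that of a variable $\Gamma$. We have $\mathbf E\Gamma^2<\infty$, because $\nu_k$ has geometric tails and Wald's identity bounds the second moment of the last size by $\mathbf E\nu_k\,\mathbf Ev_1^2$. Consequently,
$$
\mathbf E\max_k(\Gamma_k-\varepsilon(n-k))^+\le\sum_{q\ge0}\mathbf E(\Gamma-\varepsilon q)^+\le C/\varepsilon. \tag{8}
$$
A task started in $(t_{k-1},t_k]$ has size at most $\Gamma_k$ and is served at rate one. So the maximum in (8) bounds $\sup_s\{R(s)-\varepsilon(t-s)\}$. In particular, $\mathbf ER(t)\le C$.

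Let $U(s)=F(B(s))-mB(s)$ and $\chi_k=U(t_k)-U(t_{k-1})$. The oscillation of $U$ on $[t_{k-1},t_k]$ is at most $\Gamma_k$. By Wald's identity, $\chi_k$ has mean zero given $\mathcal F_{b_{k-1}}$. Conditionally on this $\sigma$-field, let $\chi'$ be an independent copy of $\chi_k$ and $\varsigma$ an independent uniform sign. For convex $\varphi$, we have conditionally
$$
\mathbf E\varphi(\chi_k)\le\mathbf E\varphi(\varsigma(\chi_k-\chi'))\le\mathbf E\varphi(2\varsigma|\chi_k|)\le\mathbf E\varphi(2\varsigma\Gamma).
$$
Consider the recursion $L_0=0$, $L_k=(L_{k-1}+\chi_k-\varepsilon)^+$. By induction, the expectation of any nondecreasing convex function of $L_k$ can only increase when the $\chi_k$ are replaced by i.i.d. copies of $2\varsigma\Gamma$. The same holds for $-\chi_k$. Kingman's inequality gives
$$
\mathbf E\max_k\{|U(t)-U(t_k)|-\varepsilon(n-k)\}\le C/\varepsilon. \tag{9}
$$
Since $mD-T=-U+R-m\mathbf 1_{\{R>0\}}$, estimates (8) and (9) with $\varepsilon/3$ prove the bound for the third family in (6).

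*Arrival processes.* A renewal process is the output of an always busy server. The argument above therefore applies to $A_j$ after rescaling time, and gives the bound $C(1+\lambda_j/\varepsilon)$. This is at most $C/\varepsilon$, since $\rho\le2$ implies $\lambda_j\le C$.

The increment over $(s,t]$ of the second process in (6) is $G_{ij}(n)+m_{ij}(n-\lambda_j(t-s))$, where $n=A_j(t)-A_j(s)$. Apply Kingman's inequality to $\pm G_{ij}$ and the bound for $A_j$, both with slope $c\varepsilon$. This completes the bound on $\mathbf E\xi_\varepsilon$.

*Second moments.* Let $\bar A$ be a unit-rate renewal process with epochs $\bar U(n)$. Then
$$
\sup_{s\le x}|\bar A(s)-s|\le1+\max_{n\le\bar A(x)+1}|\bar U(n)-n|.
$$
Doob's inequality and Wald's identity bound the second moment by $C(1+x)$. For a window starting at $t-u$, restart $A_j$ at its first arrival in the window. If $d$ is the delay to this arrival, the additional error is at most $1+\lambda_j\min(d,u)$. Its second moment is at most $C(1+u)$ by Lorden's inequality. Doob's inequality for the sizes, conditionally on the arrivals, now gives $\mathbf EK_i(u)^2\le C(1+u)$.

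The last two claims follow from $V_i\le K_i(t)+\eta t$ and, when $\rho_i<1$, from $V_i\le J\xi_{(1-\rho_i)/J}(t)$. ∎

### A.2. Proof of Lemma 2

Part 1 follows from the dual in (7) and the inequality $(p(w)-p(w'))\cdot(w-w')\ge0$.

For Part 2, $y_j(w)$ is the value of an LP with a fixed matrix and right-hand side $(w,z(w),y_1(w),\dots,y_{j-1}(w))$. It is Lipschitz by induction on $j$. Part 3 is Hoffman's inequality.

For Part 4, if $h>0$ and there is a tie, then $h$ is orthogonal to an edge of $\{x\ge0:Mx\ge w\}$. The matrix $M$ allows only finitely many edge directions. This proves the first claim.

Next, suppose that $x\ne x'$ belong to $Y(w_0)$. The orthant is covered by finitely many closed convex cones with nonempty interior on which $z$ is linear. Choose one that contains $w_0$. For $w_1$ in its interior, both $x+y(w_1)$ and $x'+y(w_1)$ belong to $Y(w_0+w_1)$. ∎

## Appendix B. Theorem Proofs

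### B.1. Proof of Theorem 1

We omit $t$. We have $H^\pi\ge z(W)\ge p(V)\cdot W$ and $z(V)=p(V)\cdot V$. Fix a server $i$. Let $\mathcal U$ be the set of its tasks that have arrived but not started, and put $R=\sum_jR_{ij}$. Write $v_a$ and $m_a$ for the size and mean size of task $a$. Since $p$ is bounded, it suffices to prove
$$
\mathbf E\Big[p_i(V)\sum_{a\in\mathcal U}m_a\Big]\ge\mathbf E[p_i(V)(V_i-R)]-C(1+\eta\sqrt t)/\ell. \tag{10}
$$
We know that $\sum_{a\in\mathcal U}v_a\ge V_i-R$. This proves (10) if all sizes at server $i$ are deterministic, so assume that they are not.

Let $g(x)$ be the value of $p_i(V)$ when $V_i$ is replaced by $x^+$. By Lemma 2, a constant multiple of $g$ satisfies the hypotheses of Proposition 1. From now on write $V$ for $V_i$.

For a task $a$ that has arrived, let $V^a$ be the value of $V$ when $v_a$ is replaced by zero. Then $V-v_a\le V^a\le V$. Let $L_a$ be the total size of the later tasks that have arrived in the same buffer. The size $v_a$ is independent of the collection consisting of the arrivals, $g$, $V^a$, $L_a$ and $\mathbf 1_{\{a\in\mathcal U\}}$. Hence
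$$
\mathbf E\Big[g(V)\sum_{a\in\mathcal U}m_a\Big]\ge\mathbf E\sum_{a\in\mathcal U}g(V^a)m_a=\mathbf E\sum_{a\in\mathcal U}g(V^a)v_a. \tag{11}
$$

The tasks in $\mathcal U$ with $L_a<V$ still have total size at least $V-R$. Indeed, if some $a\in\mathcal U$ has $L_a\ge V$, take the latest such task in its buffer. The tasks after it all belong to $\mathcal U$, all have $L<V$, and have total size at least $V$.

Keeping only these tasks shows that (11) is at least $\mathbf E[g(V)(V-R)]-\Lambda$, where
$$
\Lambda=\mathbf E\sum_av_a\{g(V^a+v_a)-g(V^a)\}\mathbf 1_{\{L_a<V^a+v_a\}}
$$
and the sum is over all tasks that have arrived at server $i$. By independence, $\Lambda=\sum_j\mathbf E[v_{ij1}\phi_j(v_{ij1})]$, where
$$
\phi_j(x)=\mathbf E\sum_{a\text{ of type }j}\{g(V^a+x)-g(V^a)\}\mathbf 1_{\{L_a<V^a+x\}}.
$$
Choose a constant $d\ge1$ with $\mathbf E[v_{ij1};v_{ij1}\le d]\ge m_{ij}/2$. Using independence again,
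$$
\begin{aligned}
\tfrac12m_{ij}\,\phi_j(x)&\le\mathbf E\Big[\{g(V+x)-g(V-d)\}\sum_{a\text{ of type }j}v_a\mathbf 1_{\{v_a\le d,\ L_a<V+x\}}\Big]\\
&\le\mathbf E\big[\{g(V+x)-g(V-d)\}(V+x+d)\big].
\end{aligned}
$$
For the last step, the sum is at most $L_a+v_a$, where $a$ is the earliest task counted. Proposition 1 gives $\phi_j(x)\le C(x+d)(1+\eta\sqrt t)/\ell$. Since $\mathbf Ev_{ij1}^2<\infty$, (10) follows. ∎

### B.2. Proof of Theorem 2

Take $c_*\le c_0$, $\varepsilon=c_*\ell$ and $\xi=\xi_\varepsilon(t)$. Processes refer to the proposed policy and are evaluated at $t$ unless stated otherwise. By (1) and Proposition 2,
$$
H^*\le z(W)+C\xi. \tag{12}
$$
Let $N'$ be the vector of job counts of a schedule that attains $Z$.

*Part 1.* Let $\Delta_{ij}=\sum_{B_{ij}<n\le A_j}(v_{ijn}-m_{ij})$. The policy is non-idling, so
$$
V_i\ge W_i+\sum_{j\in\mathcal J_i}(\Delta_{ij}-m_{ij}). \tag{13}
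$$
By (2), $\mathbf E[p_i(W)\Delta_{ij}]=0$. Since $z(V)\ge p(W)\cdot V$, we get $\mathbf Ez(W)\le\mathbf Ez(V)+C$. With (12) and Lemma 1,
$$
\mathbf EH^*\le\mathbf Ez(V)+C/\ell. \tag{14}
$$
Theorem 1 now gives Part 1.

*Part 2.* Until $c_*$ is fixed below, the constants do not depend on it. Define
$$
\zeta=\sum_{i,j}\ \sup_{k\ge0}\big\{km_{ij}-[F_{ij}(B_{ij}+k)-F_{ij}(B_{ij})]-c_*k\big\}.
$$
By (2) and Kingman's inequality, $\mathbf E\zeta\le C/c_*$. In view of (12) and Lemma 1, it suffices to prove $z(W)-Z\le C(\xi+\zeta)$.

We may assume $h\cdot N'<z(W)$. Then $N'$ is infeasible for the LP at $W$. Let $i$ maximize $W_i-(MN')_i$, and put $d=|N'-y(W)|$. Since there are no ties, Lemma 2(3) gives
$$
d\le C\,[W_i-(MN')_i]. \tag{15}
$$

The slack $(My(W))_i-W_i$ is at most $Cd$, because $W_i>(MN')_i$. By Proposition 2, the slack at any time $s\le t$ is at most $C(d+\omega(s))$. This slack equals $\sum_jm_{ij}[y_j(W(s))-Q_{ij}(s)]$, and each summand is at least $-C\omega(s)$. Therefore
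$$
|Q_{ij}(s)-N'_j|\le C(d+\omega(s)),\qquad j\in\mathcal J_i,\ s\le t. \tag{16}
$$

Let $n_j=A_j-N'_j$. The hindsight schedule has completed at least $n_j$ tasks of buffer $ij$, and a non-idling server does the most work. Thus $\sum_jF_{ij}(n_j)\le\sum_jT_{ij}$, and
$$
W_i-(MN')_i\le\sum_{j\in\mathcal J_i}\Lambda_j,\qquad \Lambda_j=m_{ij}(n_j-D_{ij})-F_{ij}(n_j)+T_{ij}. \tag{17}
$$

If $n_j>D_{ij}$, then $n_j\ge B_{ij}$. Using $T_{ij}\le F_{ij}(B_{ij})$ and (16),
$$
\Lambda_j\le m_{ij}+\zeta+c_*(n_j-D_{ij})\le C(\xi+\zeta)+Cc_*d.
$$

If $n_j\le D_{ij}$, let $s$ be the completion time of task $n_j$, with $s=0$ if $n_j=0$. Then $-\Lambda_j$ is the increment of $m_{ij}D_{ij}-T_{ij}$ over $(s,t]$, so $\Lambda_j\le\omega(s)$. Also $A_j(t)-A_j(s)=N'_j-Q_{ij}(s)$, so (16) gives $\ell(t-s)\le C(d+\omega(s))$. Hence
$$
\omega(s)=\xi+c_*\ell(t-s)\le\xi+Cc_*(d+\omega(s)).
$$
For small $c_*$, this yields $\Lambda_j\le2\xi+Cc_*d$.

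By (15) and (17), $d\le C(\xi+\zeta)+Cc_*d$. Fix $c_*$ so small that also $Cc_*\le1/2$. Then $z(W)-Z\le Cd\le C(\xi+\zeta)$.

*Part 3.* We have $Z\ge z(MN')$, so $z(V)-Z\le C|(V-MN')^+|$. If $V_i>(MN')_i$, then $N'_j\le V_i/m_{ij}$ for all $j\in\mathcal J_i$. By (5),
$$
z(V)-Z\le C\max_{i,j}\ \max_{0\le n\le C|V|}G_{ij}(n). \tag{18}
$$
By Kingman's inequality, the expectation is at most $C(\delta\,\mathbf E|V|+1/\delta)$ for every $\delta>0$. Optimize over $\delta$ and use (14). ∎

### B.3. Proof of Theorem 3

All quantities are evaluated at $\tau=r^2t$. In this proof, constants may also depend on $t$ and on the sequence $(\lambda^r)$. By Theorem 1 and (14), both $\mathbf EH^*$ and $\inf_{\Pi_0}\mathbf EH^\pi$ equal $\mathbf Ez(V)+O(1)$.

Put $\Xi^r=(z(V)-Z)/\sqrt r$, and let $\Xi$ be the maximum in the definition of $\kappa$. We show that $\Xi^r\Rightarrow\Xi$ and that $(\Xi^r)$ is uniformly integrable.

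*Limits of the primitives.* By the functional central limit theorem and (4), $V/r\Rightarrow\tilde V$ and $r^{-1/2}G_{ij}(\lfloor r\,\cdot\rfloor)\Rightarrow\tilde G_{ij}$. Replace the last $\lfloor r^{3/2}\rfloor$ sizes in each buffer by their means. This changes $V$ by $O_P(r^{3/4})$ and makes it independent of the walks up to that index. So the convergence is joint, with independent limits.

Fix a small $\varepsilon>0$. By Lemma 1, $r^{-1/4}\xi_\varepsilon\to0$ in probability. By Skorokhod's representation, we may assume that all these limits, and $A(\tau)/r^2\to\lambda t$, hold almost surely.

Since $\Sigma$ is positive definite, $\tilde V$ gives positive probability to every nonempty open subset of $(0,\infty)^I$. Its law is also absolutely continuous. Indeed, with probability tending to one as $u\downarrow0$, it equals the non-degenerate Gaussian vector $\tilde X(u)$ plus the independent vector with coordinates $\max_{u\le s\le t}(\tilde X_i(s)-\tilde X_i(u))$.

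Thus, almost surely, $\tilde V>0$ and $z$ is linear near $\tilde V$ with gradient $p=p(\tilde V)$. Write $\tilde G_i(x)=\sum_j\tilde G_{ij}(x_j)$.

*A hindsight schedule.* Let $x\in Y(\tilde V)$ attain $\Xi$, and fix $\delta>0$. Put
$$
w^r=\big(V-\sqrt r\,\tilde G(x)+\delta\sqrt r\,\mathbf 1\big)/r .
$$
By Lemma 2(3), there are $x^r\in Y(w^r)$ with $x^r\to x$. Set aside the last $n_j=\lceil rx_j^r+r^{1/3}\rceil$ jobs of each type. Their work at server $i$ is at least $rw_i^r+\sqrt r\,\tilde G_i(x)-o(\sqrt r)$, which exceeds $V_i$ for large $r$.

By (4), all other jobs can be completed by $\tau$ if their work arriving at each server $i$ in each window $[\tau-u,\tau]$ is at most $u$. We check this in three cases.

- If the window contains all the tasks set aside at server $i$, the other work is at most $S_i(u)+u-V_i\le u$.
- If $u\le r^{1/4}$, the window contains fewer than $r^{1/3}$ jobs of each type. All of them are set aside.
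- Otherwise $u>r^{1/4}$, and some type $k\in\mathcal J_i$ has only set-aside jobs in the window. The other work is at most $(\rho_i^r-\lambda_k^rm_{ik}+J\varepsilon)u+J\xi_\varepsilon$. This is at most $u$ for small $\varepsilon$ and large $r$.

Hence $Z\le h\cdot n=r\,p\cdot w^r+O(r^{1/3})$. Letting $\delta\downarrow0$ gives $\liminf\Xi^r\ge\Xi$.

*The matching bound.* Let $N'$ attain $Z$. Since $h>0$, the vectors $N'/r$ are bounded. By (5) and the bound just proved, all their limit points lie in $Y(\tilde V)$. For large $r$, (5) also gives
$$
Z\ge p\cdot MN'\ge z(V)-\sum_ip_i\sum_jG_{ij}(N'_j).
$$
Therefore $\limsup\Xi^r\le\Xi$.

*Uniform integrability.* Let
$$
\Theta=\max_{i,j}\sup_n\frac{|G_{ij}(n)|}{\sqrt r\,(1+n/r)^{2/3}}.
$$
Doob's inequality on dyadic blocks gives $\mathbf E\Theta^2\le C$. By (18), $(\Xi^r)^+\le C\Theta(1+|V|/r)^{2/3}$. This is bounded in $L^{6/5}$ by Hölder's inequality and Lemma 1.

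By (12), (13) and $Z\le H^*$,
$$
(-\Xi^r)^+\le Cr^{-1/2}\Big(\xi_{c_*\ell}+\sum_{i,j}|\Delta_{ij}|\Big).
$$
The first term tends to zero in $L^1$. The others are bounded in $L^2$, because (2) gives $\mathbf E\Delta_{ij}^2=\sigma_{ij}^2\mathbf E(A_j-B_{ij})\le C\,\mathbf EV_i\le Cr$. Thus $\mathbf E\Xi^r\to\kappa$.

*Positivity.* Given $\tilde V$, the process $p\cdot\tilde G(x)$ is centered Gaussian. Its expected maximum over $Y(\tilde V)$ is nonnegative, and is zero if $Y(\tilde V)$ is a single point.

If $x\ne x'$ lie in $Y(\tilde V)$, the difference of the two values has variance $\sum_j|x_j-x'_j|\sum_ip_i^2\sigma_{ij}^2$. Where $x_j\ne x_j'$, complementary slackness gives $\sum_ip_im_{ij}=h_j>0$. So this variance is positive, and so is the expected maximum. If there are ties, this happens with positive probability by Lemma 2(4). ∎

### B.4. Proof of Theorem 4

*Part 1.* Take two types, two servers and $h=(2,1)$. Server 1 serves both types, with unit deterministic sizes. Server 2 serves only type 1, with exponential sizes of mean one. Type 1 arrivals are Poisson and type 2 arrivals are equally spaced. The LP has the unique solution $(w_2,(w_1-w_2)^+)$.

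Fix $\theta\in\{0,3\}$. For a large integer $r$, let $\lambda_1=1-\theta/r$ and $\lambda_2\ge3/r$. The processes
$$
\frac{A_1(r^2s)-r^2s}{r},\qquad \frac{F_{21}(A_1(r^2s))-r^2s}{r}
$$
converge to a non-degenerate planar Brownian motion. Fix a small $\delta>0$. With probability bounded away from zero, they stay on $[0,2]$ within $\delta$ of $-\min(s,1)$ and $\min(s,2-s)$, respectively.

With probability tending to one, every run of at most $3r$ consecutive tasks among the first $3r^2$ at server 2 has total size within $\delta r$ of its length. Work on the intersection of these events. Measure time in units of $r^2$ and counts in units of $r$. The following statements hold up to errors $O(\delta)+o(1)$.

The non-idling queue at server 2 equals 1 at time 1 and 0 at time 2, and no policy has a shorter queue. Let $a(s)$ and $d(s)$ be the scaled arrivals and departures of type 2 under an arbitrary policy. At time 1, the cost is at least $2+a(1)-d(1)$. At time 2, the capacity of server 1 forces $N_1\ge d(2)-1$, so the cost is at least $a(2)+d(2)-2$. Since $d(2)\ge d(1)$, the two costs sum to at least $a(1)+a(2)$.

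For $k=1,2$, consider the following schedule. Server 2 never idles. Server 1 starts the $n$th type 2 task at unscaled time $nr/k$, for $1\le n<kr$, and gives all its other time to type 1. This is feasible because $\lambda_2\ge3/r$. The scaled type 1 queue at server 1 is $(k-1)\min(s,1)$.

Schedule $k=2$ costs $a(1)$ at time 1, and schedule $k=1$ costs $a(2)-1$ at time 2. For small $\delta$ and large $r$, the unscaled regrets at the two times therefore sum to at least $r/2$ on our event. Regret is always nonnegative, so
$$
\sup_t\mathbf E[H^\pi(t)-Z(t)]\ge cr.
$$
Taking $\theta=3$ and $\lambda_2=3/r$ proves the first claim. Taking $\theta=0$ and $\lambda_2=\ell$, and letting $r\to\infty$, proves the second.

*Part 2.* Take two types, each arriving every four time units, and $h=(2,1)$. Type 1 has unit sizes. Type 2 has sizes of mean one and infinite variance.

Suppose that a type 2 task has been in service for time $x$. At least $(x/4-2)^+$ waiting type 1 jobs could have been completed during that time without changing the current $N_2$. So a type 2 task of size $v$ contributes at least $((v-8)^+)^2/4$ to the integrated regret. This quantity has infinite mean, and type 2 tasks are completed at long-run rate $1/4$. The time average of the regret therefore tends to infinity almost surely. Fatou's lemma finishes the proof. ∎

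## Appendix C. Proof of Proposition 1

We omit $i$ and $t$, and write $f(v)=g(v+x)-g(v-x)$. Let $b$ be the smallest maximizer in (4). We split the expectation according to the size of $b$. Put
$$
t_*=\min\big\{t,\ \ell/((1-\rho_i)^+)^2\big\},\qquad V_u=\max_{u\le s\le t}S(s),
$$
with $\ell/0=\infty$. Let $\nu(u)$ count the type $k$ arrivals in $[t-u,t]$.

**Step 1: smoothing by recent tasks.** Let $u\le t$ be $\mathcal G$-measurable. Let $E$ be an event determined by $\mathcal G$ and the sizes of the tasks that arrived before $t-u$. We claim that
$$
\mathbf E[V_u^+f(V_u)\mathbf 1_E\mid\mathcal G]\le Cx\,\mathbf E\Big[\Big(1+\frac{V_u^+}{\sqrt{1+\nu(u)}}\Big)\mathbf 1_E\,\Big|\,\mathcal G\Big]. \tag{19}
$$

Condition on $\mathcal G$. Let $U_1$ and $U_2$ be the centered total sizes of two disjoint groups of $\lfloor\nu(u)/2\rfloor$ type $k$ tasks in the window. Then $V_u=U_1+U_2+U_3$, where $U_1$, $U_2$ and $(U_3,\mathbf 1_E)$ are independent. Integrating the Kolmogorov–Rogozin inequality against the Stieltjes measure of $g$ gives
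$$
\sup_a\mathbf E[f(U_l+a)\mid\mathcal G]\le Cx/\sqrt{1+\nu(u)},\qquad l=1,2.
$$
Now use $V_u^+\le|U_1|+|U_2|+U_3^+$. In each of the three terms, integrate $f$ over a variable $U_l$ that does not appear in the prefactor. Conditionally, $\mathbf E|U_l|\le C\sqrt{\nu(u)}$, and $\mathbf E[U_3^+\mathbf 1_E]\le\mathbf E[V_u^+\mathbf 1_E]$ by Jensen's inequality. This proves (19).

**Step 2: recent idleness is unlikely.** For deterministic $u\in[1,t_*/2]$, let $E_u$ be the event that the maximum defining $V_u$ is attained in $[u,2u]$. It depends only on $S(s)-S(u)$ for $s\ge u$, so Step 1 applies to it. We claim that, for integers $n\ge1$,
$$
\mathbf P(E_u)\le Ce^{-cn}\quad\text{whenever}\quad 2u(2^n/\ell)^n\le t_*. \tag{20}
$$
We may assume that $n$ is large. Put $s_l=2u(2^n/\ell)^l$ for $0\le l\le n$, and $a_l=\sqrt{\ell s_l}$. For $l\ge1$, we have $a_l\ge2^{n/2}$ and $(1-\rho_i)^+s_l\le a_l$. On $E_u$, there is $s\le s_0$ with $S(s_l)\le S(s)$ for all $l$. Hence, on $E_u$,
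$$
\bar S(s_l)-\bar S(s_{l-1})\le2K(s_{l-1})+a_l.
$$
Let $\mathcal A_l=\{\bar S(s_l)-\bar S(s_{l-1})>3a_l\}$. By Lemma 1,
$$
\mathbf P(E_u\cap\mathcal A_l)\le\mathbf P(K(s_{l-1})>a_l)\le C2^{-n}.
$$

Let $\mathcal H_l$ be generated by the sizes of tasks that arrived before $t-s_l$ and, for each type, the arrival epochs up to the first one at or after $t-s_l$. These $\sigma$-fields increase as $l$ decreases, and $\mathcal A_l\in\mathcal H_{l-1}$.

Let $d_{jl}$ be the delay from $t-s_l$ to that first type $j$ epoch. Let $\mathcal B_l\in\mathcal H_l$ be the event that $\lambda_jd_{jl}\le\sqrt{a_l}$ for all $j$. Lorden's inequality gives $\mathbf P(\mathcal B_l^c)\le C2^{-n/4}$.

Given $\mathcal H_l$, the types contribute independently to $\bar S(s_l)-\bar S(s_{l-1})$. The contribution of type $j$ is a centered renewal-reward sum over a period of normalized length $\lambda_j(s_l-s_{l-1})\ge a_l^2/2$. On $\mathcal B_l$, its normalized delay is at most $\sqrt{a_l}$. There are two cases for $j\in\mathcal J_i$.

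- If $\sigma_{ij}^2+\beta_j^2>0$, the central limit theorem shows that the contribution exceeds $4a_l$ with conditional probability at least $c$. This is uniform in $\lambda$, because the normalized distributions are fixed. Type $k$ is in this case.
- Otherwise the contribution is at least $-m_{ij}(1+\sqrt{a_l})\ge-a_l/J$.

Thus $\mathbf P(\mathcal A_l\mid\mathcal H_l)\ge c$ on $\mathcal B_l$. Successive conditioning gives $\mathbf P(\bigcap_l(\mathcal A_l^c\cap\mathcal B_l))\le(1-c)^n$. Therefore $\mathbf P(E_u)\le(1-c)^n+Cn2^{-n/4}$, which proves (20).

For $u=2^{-q}t_*$, the condition in (20) reads $q\ge1+n^2+n\log_2(1/\ell)$. Summing over the $q\ge1$ with $u\ge1$ gives
$$
\sum_q\mathbf P(E_{2^{-q}t_*})^{1/2}\le C\log(2/\ell)\le C\ell^{-1/2}. \tag{21}
$$

**Step 3: summing over scales.** Define $\xi'$ as $\xi_{\ell/2}(t)$, but using only the process $A_k(s)-\lambda_ks$. Put $u_0=4\xi'/\ell$. This variable is $\mathcal G$-measurable and at least 4, and $\nu(u)\ge\ell u/4$ for $u_0\le u\le t$.

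On $\{b\le2u_0\}$, we have $V=S(b)\le J\xi_{\ell/2}+C\ell b\le C\xi_{\ell/2}$, where $\xi$ may be computed under any policy in $\Pi_0$. By Lemma 1, this event contributes at most $C/\ell$ to $\mathbf E[Vf(V)]$.

On $\{2u_0<b\le t_*\}$, we have $u<b\le2u$ for some $u=2^{-q}t_*>u_0$. Then $E_u$ occurs and $V=V_u$. On $E_u$, we have $V_u^+\le K(2u)+2\eta u$. By (19), Lemma 1 and the Cauchy–Schwarz inequality, this scale contributes at most
$$
Cx\,\mathbf E\Big[\Big(1+\frac{K(2u)+2\eta u}{\sqrt{\ell u}}\Big)\mathbf 1_{E_u}\Big]\le Cx\,\frac{1+\eta\sqrt t}{\sqrt\ell}\,\mathbf P(E_u)^{1/2}.
$$
By (21), the sum over scales is at most $Cx(1+\eta\sqrt t)/\ell$.

The remaining event is contained in $\{b>\max(t_*,u_0)\}$. It is empty unless $\rho_i<1$ and $t_*=\ell/(1-\rho_i)^2$. Apply (19) with $u=\max(t_*,u_0)$ on the event $\{u\le t\}$. Since $V_u^+\le V$, Lemma 1 bounds the contribution by
$$
Cx\big(1+\mathbf EV/\sqrt{\ell t_*}\big)\le Cx/\ell. \qquad∎
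$$

## Appendix D. Proof of Proposition 2

Write $\xi=\xi_\varepsilon(t)$. Every process $X$ in (6) satisfies $|X(t)-X(s)|\le\omega(s)$, also with $X(s-)$ in place of $X(s)$. The triangle inequality gives
$$
\xi_\varepsilon(s)\le2\omega(s),\qquad s\le t. \tag{22}
$$

**Step 1: the workload moves slowly.** Fix $i$ and put $a=\sum_{j\in\mathcal J_i}(m_{ij}+1)$. Let
$$
X_i(s)=\sum_{j\in\mathcal J_i}\big[m_{ij}(A_j(s)-\lambda_js)-(m_{ij}D_{ij}(s)-T_{ij}(s))\big].
$$
Then $W_i(s)$ equals $X_i(s)+(\rho_i-1)s$ plus the cumulative idle time, which grows only when $W_i=0$. So $W_i$ is the one-sided reflection of $X_i(s)+(\rho_i-1)s$. Since $\rho_i-1\le\varepsilon$, the reflection formula gives $W_i(t)-W_i(s)\le(a+1)\omega(s)$.

If $1-\rho_i\le a\varepsilon$, dropping the idle time gives $W_i(t)-W_i(s)\ge-2a\omega(s)$. If $1-\rho_i>a\varepsilon$, the reflection formula and (22) give $W_i(s)\le a\xi_\varepsilon(s)\le2a\omega(s)$, so the same lower bound holds. This proves the first claim.

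**Step 2: no buffer is far above its target.** By (22), it suffices to prove the second claim at $s=t$. Fix $i$. For $j\in\mathcal J_i$, put
$$
e_j(s)=m_{ij}[Q_{ij}(s)-y_j(W(s))],\qquad \varrho_j=\lambda_jm_{ij}\ge c\ell.
$$
Feasibility of $y(W)$ gives $\sum_je_j\le0$. By Step 1 and Lemma 2(2),
$$
\big|e_j(t)-e_j(s)-\varrho_j(t-s)+T_{ij}(t)-T_{ij}(s)\big|\le C\omega(s), \tag{23}
$$
also with $e_j(s-)$ in place of $e_j(s)$.

Assume that server $i$ has a late buffer at time $t$, since otherwise there is nothing to prove. The functions $e_j$ are right-continuous step functions with $e_j(0)\le0$. So there is $s_0\in(0,t]$ such that $e_j(s_0-)\le0$ for all $j$, and some buffer is late at each time in $[s_0,t]$. The server is busy throughout this interval, and every task that it starts comes from a late buffer.

Let $\mathcal S$ be the set of types with a task started in $[s_0,t]$. For $j\in\mathcal S$, let $\tau_j$ be the last such start. Then $e_j(\tau_j)>0$. Buffer $ij$ has at most one completion in $(\tau_j,t]$, so $T_{ij}(t)-T_{ij}(\tau_j)\le m_{ij}+\omega(\tau_j)$. For small $c_0$, (23) gives
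$$
e_j(t)\ge(\varrho_j-C\varepsilon)(t-\tau_j)-C\xi\ge-C\xi,\qquad j\in\mathcal S. \tag{24}
$$
If $\mathcal S=\mathcal J_i$, then (24) and $\sum_je_j(t)\le0$ give $e_j(t)\le C\xi$ for all $j$.

Otherwise, put $\varrho'=\sum_{j\in\mathcal J_i\setminus\mathcal S}\varrho_j\ge c\ell$. Let $s_1$ be the first start in $[s_0,t]$, or $t$ if there is none. During $[s_0,s_1)$ the server works on one task without completing it. The corresponding process $m_{ij}D_{ij}-T_{ij}$ falls at unit rate, so $s_1-s_0\le2\omega(s_0)$.

During $[s_1,t]$ the server works only on types in $\mathcal S$. Sum (23) over $\mathcal S$ at $s=s_0-$, and use $\rho_i\le1+\varepsilon$. For small $c_0$,
$$
\sum_{j\in\mathcal S}e_j(t)\le-\varrho'(t-s_0)+C\omega(s_0)\le-\tfrac12\varrho'(t-s_0)+C\xi.
$$
Together with (24), this gives $e_j(t)\le C\xi$ for $j\in\mathcal S$, and also $\varrho'(t-s_0)\le C\xi$. The latter implies $\omega(s_0)\le C\xi$. For $j\notin\mathcal S$, (23) now gives $e_j(t)\le\varrho'(t-s_0)+C\omega(s_0)\le C\xi$. ∎
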